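\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The curvature decay dichotomy for steady gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53E20; Secondary: 53C20, 53C25}
\keywords{Steady gradient Ricci soliton, Ricci flow, curvature decay, blow-down}

\begin{abstract}
Let $(M^n,g,f)$ be a complete non-Ricci-flat steady gradient Ricci soliton whose curvature decays at least linearly. We prove that the decay is exactly linear or exactly exponential if and only if $f$ is bounded below. This settles the dichotomy conjecture of Munteanu--Sung--Wang for such solitons in every dimension, with no curvature sign or noncollapsing condition. We also prove, with no assumption on $f$, that any decay faster than linear is exponential. As an application, a steady soliton with faster than linear curvature decay and superlinear volume growth is Ricci flat.
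\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g,f)$ be a complete connected steady gradient Ricci soliton which is not Ricci flat. Then $R>0$ by \cite{Chen}, and after scaling we have
\begin{align}\label{soliton}
\Ric=\nabla^2f,\qquad R+|\nabla f|^2=1.
\end{align}
Fix $o\in M$, put $\rho=\dist(o,\cdot)$ and normalize $f(o)=0$, so that $|f|\le\rho$. We write $u\asymp v$ if $C^{-1}v\le u\le Cv$ outside a compact set. The Bryant soliton satisfies
\begin{align}\label{linear}
R\asymp|\Rm|\asymp\rho^{-1},
\end{align}
while the product of the cigar with a flat torus satisfies
\begin{align}\label{exponential}
R\asymp|\Rm|\asymp e^{-\rho}.
\end{align}
Munteanu--Sung--Wang \cite{MSW} proposed that these are the only two rates at which the curvature of a steady soliton can decay (see also \cite{CZ}).

In this paper, we determine when the conjecture holds among all solitons with at least linear decay.

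\begin{theo}\label{dichotomy}
Let $(M^n,g,f)$ be a complete non-Ricci-flat steady gradient Ricci soliton with $\limsup_{\rho\to\infty}\rho|\Rm|<\infty$. If $f$ is bounded below, then either \eqref{linear} or \eqref{exponential} holds. Conversely, if $|\Rm|\asymp\rho^{-1}$ or $|\Rm|\asymp e^{-\rho}$, then $f$ is bounded below.
\end{theo}

Here $f$ is bounded below exactly when $f\to\infty$ at infinity (Lemma \ref{potential}). The closest earlier result is due to Chan--Zhu \cite{CZ}. They proved the dichotomy for proper $f$ when $n=4$, and in higher dimensions under the additional condition that $\Ric\ge0$ outside a compact set. For nonnegative sectional curvature, see also Deng--Zhu \cite{DZ-SCM}.

Neither hypothesis can be dropped from the first assertion. Lai's noncollapsed $4d$ solitons \cite{Lai} have $|\Rm|\to0$ by \cite{HHS}, but their curvature is not $O(\rho^{-1})$ by \cite{DZ-JEMS}. Moreover, we observe in Subsection \ref{example} that a soliton of Apostolov--Cifarelli \cite{AC} has $|\Rm|=O(\rho^{-1})$ and violates the dichotomy. In spite of that example, the gap between the two rates requires no condition on $f$.

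\begin{theo}\label{gap}
Let $(M^n,g,f)$ be a complete non-Ricci-flat steady gradient Ricci soliton with $\rho|\Rm|\to0$ at infinity. Then $f$ is bounded below and \eqref{exponential} holds.
\end{theo}

Assuming that $f$ is bounded below, Munteanu--Sung--Wang \cite{MSW} obtained the exponential decay up to a polynomial factor. Chan \cite{Chan} removed that factor and needed only $\limsup\rho|\Rm|<1/5$, again for $f$ bounded below. Hsiao \cite{Hs} has recently studied solitons whose curvature is dominated by an integrable function of $\rho$. Theorem \ref{gap} assumes neither a bound on $f$ nor integrability.

Both theorems depend on the following result, in which a single sequence of hypersurfaces controls the whole soliton. Our norm is $|\Rm|^2=\sum R_{ijkl}^2$.

\begin{theo}\label{one-sequence}
Let $(M^n,g,f)$ be a complete non-Ricci-flat steady gradient Ricci soliton with $|\Rm|\to0$ at infinity. Suppose that there are $\theta<1/5$ and compact domains $\Omega_i$ exhausting $M$ such that $f|\Rm|\le\theta$ on every $\partial\Omega_i$. Then $|\Rm|\le Ce^{-f}$ on $M$.
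\end{theo}

In particular, if $|\Rm|\to0$ and $f$ is bounded below, then either \eqref{exponential} holds or
$$\liminf_{r\to\infty}\ r\max_{\{\rho=r\}}|\Rm|\ge\frac15 .$$
We do not know whether the second case implies the pointwise bound $R\ge c/\rho$ when no linear upper bound is assumed.

From Theorem \ref{gap} we get

\begin{cor}\label{ricci-flat}
A complete steady gradient Ricci soliton with $\rho|\Rm|\to0$ and $\limsup_{r\to\infty}r^{-1}{\rm Vol}\,B(o,r)=\infty$ is Ricci flat.
\end{cor}

Our strategy comes from Zhao--Zhu \cite{ZZ}. They showed that on a noncollapsed steady soliton with $\Rm\ge0$ and $\Ric>0$ near infinity, a compact split limit of type I excludes split limits of any other kind. Their argument spreads information from one point to its level set, and then finds a contradiction at the places where a scale invariant quantity crosses a fixed threshold. We take the same two steps for \emph{flat} limits, which may be collapsed, with $f|\Rm|$ in place of their normalized diameter. Theorem \ref{gap} needs a further argument. If $f$ is unbounded below, the curvature concentrates in a parabolic region around one integral curve. There $R>0$ forces a slow decay, whereas the Bianchi identity and a holonomy computation force a faster one. Section 2 collects the tools, and Section 3 contains the proofs.

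\section{Preliminaries}

Throughout, $(M,g,f)$ is as in \eqref{soliton}, and $C,c$ are positive constants which may depend on the soliton. Let $\phi_t$ be the flow of $-\nabla f$, so that $\phi_t^*g$ is a Ricci flow. We put
$$\Delta_f=\Delta+\nabla_{\nabla f},\qquad V=\nabla f/|\nabla f|^2,\qquad \Sigma_s=\{f=s\}.$$
We will use the standard relations
\begin{align}\label{identities}
\Delta_ff=1,\quad \Delta_fR=-2|\Ric|^2,\quad \Delta_f|\Rm|\ge-5|\Rm|^2,
\end{align}
the last one at points where $\Rm\ne0$. The constant $5$ comes from the reaction term $R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}$. Commuting derivatives in \eqref{soliton} gives
\begin{align}\label{radial}
|\Rm(\nabla f,\cdot,\cdot,\cdot)|\le C|\nabla\Ric|.
\end{align}
Along the flow of $V$, the induced metrics $g_s$ on $\Sigma_s$ satisfy
\begin{align}\label{level-flow}
\partial_sg_s=2|\nabla f|^{-2}\,\Ric|_{T\Sigma_s}.
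\end{align}
By Munteanu--Wang \cite[Theorem 4.2]{MW}, a complete non-Ricci-flat steady gradient soliton has exactly one end.

\subsection{A maximum principle and the growth of $f$}

We call a positive continuous function $v$ a \emph{strict supersolution} if at each point it is touched from above by a smooth function $\tilde v$ with $\Delta_f\tilde v+5|\Rm|\tilde v<0$ at that point. Positive linear combinations of strict supersolutions are strict supersolutions.

\begin{lem}\label{max}
If $v$ is a strict supersolution on an open set, then $|\Rm|/v$ has no positive local maximum there.
\end{lem}

\begin{proof}
At a local maximum with value $\lambda>0$, we would have $-5|\Rm|^2\le\Delta_f|\Rm|\le\lambda\Delta_f\tilde v<-5|\Rm|^2$.
\end{proof}

The next lemma is known (cf. \cite{CLY,Chan}). We include its short proof.

\begin{lem}\label{potential}
Suppose that $R\to0$ at infinity and $f$ is bounded below. Then $f/\rho\to1$. If also $|\Rm|\le Ce^{-f}$, then \eqref{exponential} holds.
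\end{lem}

\begin{proof}
Given $\epsilon\in(0,1)$, choose $r$ with $|\nabla f|\ge1-\epsilon$ outside $B(o,r)$. Since $f$ is bounded below, the curve $\phi_t(x)$, $t\ge0$, reaches this ball, after a length at most $(f(x)+r)/(1-\epsilon)$. As $f\le\rho$, it follows that $f/\rho\to1$.

If $|\Rm|\le Ce^{-f}$, then $|\nabla f|^{-1}\le1+Ce^{-f}$ near infinity, and the same curve gives $\rho\le f+C$. The function $w=e^{-f}+e^{-5f/4}$ satisfies
$$\Delta_fw=-Re^{-f}+\Big(\frac5{16}-\frac{25}{16}R\Big)e^{-5f/4}\ge0$$
on $\{f\ge s_0\}$ for large $s_0$. For small $c$, the function $R-cw$ is nonnegative on $\Sigma_{s_0}$, tends to zero at infinity, and satisfies $\Delta_f(R-cw)\le0$. Hence $R\ge ce^{-f}$ there.
\end{proof}

\subsection{Local blow-down limits}

Since collapsing is allowed, we take limits in tangent spaces, as in \cite{Gl}. Given $p_i\in M$ and $r_i\to\infty$, identify $T_{p_i}M$ isometrically with $\R^n$ and put
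\begin{align}\label{rescale}
F_i(x,t)=\phi_{r_it}\big(\exp_{p_i}(\sqrt{r_i}\,x)\big),\qquad g_i(t)=r_i^{-1}F_i(\cdot,t)^*g.
\end{align}

\begin{lem}\label{limit}
Suppose that $\rho|\Rm|\le A$. There is $\delta=\delta(n,A)>0$ with the following property. Assume that $\rho(\phi_{r_it}(p_i))/r_i\to a(t)>0$ locally uniformly on an open interval $I\ni0$, where $a(0)=1$. Then $\rho\circ F_i/r_i\to a(t)$, and a subsequence of $g_i$ converges smoothly on $B_{2\delta}\times I$ to a Ricci flow $g_\infty$. If $R_{g_\infty}(0,0)=0$, then $g_\infty(t)$ is independent of $t$ for $t\le0$.

If $\rho|\Rm|\to0$, then the convergence holds locally on $\R^n\times I$, and $g_\infty(t)$ is the Euclidean metric.
\end{lem}

\begin{proof}
Along integral curves we have $|d\phi_t|\le\exp\int|\Ric|$. Thus, by a continuity argument, for $t$ in a compact interval $J\subset I$ the set $\phi_{r_it}(B(p_i,\sqrt{r_i}))$ stays within distance $C_J\sqrt{r_i}$ of $\phi_{r_it}(p_i)$. This gives the limit of $\rho\circ F_i/r_i$ and a bound for the rescaled curvature. Shi's local estimates \cite{Shi,Ham} bound its derivatives. Choose $4\delta<1$ below the resulting lower bound for the conjugate radius at $t=0$. The coefficients of $g_i$ and $g_i^{-1}$ are then bounded in every $C^j$ on $B_{2\delta}\times J$, so a subsequence converges.

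The limit satisfies $R\ge0$ and $\partial_tR=\Delta R+2|\Ric|^2$. If $R(0,0)=0$, the strong maximum principle gives $R=0$, and hence $\Ric=0$, for $t\le0$. If $\rho|\Rm|\to0$, the same argument applies on balls of any fixed radius, and the rescaled curvature tends to zero.
\end{proof}

The following estimate is a form of the Hamilton--Perelman distance distortion estimate \cite{Ham,P} (cf. \cite{DZ-JEMS,CZ}).

\begin{lem}\label{diameter}
Suppose that $\rho|\Rm|\le A$ and $f$ is bounded below. Then $\dist(x,y)\le C\sqrt s$ for all $x,y\in\Sigma_s$ and all large $s$.
\end{lem}

\begin{proof}
Let $x(s),y(s)\in\Sigma_s$ be distinct integral curves of $V$, and let $\beta:[0,l]\to M$ be a minimal unit speed geodesic from $x(s)$ to $y(s)$. Within distance $\sqrt s$ of its endpoints we have $|\Ric|\le C/s$. Hence
$$\langle\nabla f,\beta'\rangle\big|_0^l=\int_0^l\Ric(\beta',\beta')\le Cs^{-1/2}.$$
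This is immediate if $l\le2\sqrt s$. Otherwise it follows from the second variation formula with the test function $\min\{u/\sqrt s,1,(l-u)/\sqrt s\}$. Since $|V-\nabla f|\le C/s$ on $\Sigma_s$, the upper right derivative of $\dist(x(s),y(s))$ is at most $Cs^{-1/2}$. We integrate from a fixed level, which is compact by Lemma \ref{potential}.
\end{proof}

\subsection{An example}\label{example}

The complete steady K\"ahler--Ricci solitons of Taub--NUT type on $\mathbb C^2$ constructed in \cite{AC} can be written as
$$g=(x+y)\Big(\frac{dx^2}{P(x)}+\frac{dy^2}{y}\Big)+\frac{P(x)(d\vartheta-y\,d\psi)^2+y(d\vartheta+x\,d\psi)^2}{x+y},\qquad f=x-y-b,$$
where $b>0$, $x\ge b$, $y\ge0$ and $P(x)=x-be^{b-x}$. Here $\rho\asymp x+y$ and
$$R=1-|\nabla f|^2=\frac{be^{b-x}}{x+y}.$$
Chan \cite{Chan} proved that $|\Rm|\le CR$ on every complete non-Ricci-flat $4d$ steady gradient soliton with $R\to0$. Thus $|\Rm|\asymp R=O(\rho^{-1})$. The decay is linear along $\{x=b\}$ and exponential along $\{y=0\}$, so the dichotomy fails. Products with flat tori give examples in all dimensions $n\ge4$.

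\section{Proofs of main results}

We first prove Theorem \ref{one-sequence}, then Theorem \ref{gap}, and finally Corollary \ref{ricci-flat} and Theorem \ref{dichotomy}.

\subsection{Proof of Theorem \ref{one-sequence}}

Fix $\theta'$ with $\max\{\theta,0\}<\theta'<1/5$. For $s\ge L$, put
$$w(s)=\frac{\theta'}s+E(s),\qquad E(s)=\frac1{100}e^{-(s-L)/2}.$$
If $L$ is large, then
$$w''+w'+5w^2=-\frac{\theta'}{s^2}\Big(1-5\theta'-\frac2s\Big)-E\Big(\frac14-\frac{10\theta'}s-5E\Big)<0.$$
Since $w$ is convex and $|\nabla f|\le1$, the function $w_b=w(f-b)$ satisfies
\begin{align}\label{slide}
\Delta_fw_b<-5w_b^2\quad{\rm on}~\{f\ge b+L\}.
\end{align}

Choose $b_0\ge0$ with $|\Rm|<1/100$ on $\{f\ge b_0\}$. We claim that $|\Rm|<w_b$ on $\Omega_i\cap\{f\ge b+L\}$ for all $b\ge b_0$. This set is empty for large $b$. So if the claim fails, compactness gives a largest $b\ge b_0$ for which it fails, say at the point $x$. Since $w(L)>1/100$, we have $f(x)>b+L$. Since $w_b>\theta'/f$, we have $x\notin\partial\Omega_i$. By the maximality of $b$, the inequality $|\Rm|\le w_b$ holds near $x$, with equality at $x$. This contradicts \eqref{identities} and \eqref{slide}, and the claim follows.

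Letting $i\to\infty$ with $b=b_0$, we find $q<1$ and $s_0$ such that
\begin{align}\label{small}
5|\Rm|\le q/f\quad{\rm on}~\{f\ge s_0\}.
\end{align}
The rest is a barrier argument like that of \cite{Chan}. Fix $q<p<1$. After increasing $s_0$, both $f^{-p}$ and $e^{-f/2}$ are strict supersolutions on $\{f\ge s_0\}$. By \eqref{small} and $|\Rm|\to0$, the function $f^p|\Rm|$ tends to zero along every divergent sequence in this set. Thus Lemma \ref{max} gives $|\Rm|\le\epsilon f^{-p}+Ce^{-f/2}$ for all $\epsilon>0$, where $C$ is determined by the values on $\Sigma_{s_0}$. Hence $|\Rm|\le Ce^{-f/2}$.

Where $R\le1/25$, we have $\Delta_f(e^{-f}-e^{-5f/4})\le-\frac14e^{-5f/4}$. So $e^{-f}-e^{-5f/4}$ and $e^{-f/4}$ are now strict supersolutions for large $f$. The same argument gives $|\Rm|\le\epsilon e^{-f/4}+Ce^{-f}$ there, and we let $\epsilon\to0$. On the rest of $M$, the desired estimate holds because $|\Rm|$ is bounded. \qed

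\subsection{Proof of Theorem \ref{gap}}

By Theorem \ref{one-sequence}, applied to geodesic balls, we have $|\Rm|\le Ce^{-f}$. In view of Lemma \ref{potential}, it remains to bound $f$ from below. \emph{In this subsection we suppose that $f$ is unbounded below}, and derive a contradiction.

For $\rho(y)$ large and $l\le\frac12\sqrt{\rho(y)}$, put
$$P(y,l)=\{\phi_t(x):x\in B(y,l),\ -l^2\le t\le0\}.$$
On this set $\rho(y)/2\le\rho\le2\rho(y)$ and $l^2|\Rm|$ is small. Thus it lies within distance $2l$ of the integral curve through $y$, and Shi's estimates give
\begin{align}\label{shi}
|\nabla^j\Rm|(y)\le C_jl^{-j}\sup_{P(y,l)}|\Rm|.
\end{align}
Taking $l=1$, we get
\begin{align}\label{top}
|\nabla^j\Rm|\le C_je^{-f}.
\end{align}

Define the upper semicontinuous function
$$d(y)=\inf_{t\in\R}\rho(\phi_t(y)),$$
and fix a large $d_0$ such that $|\nabla f|\ge1/2$ on $\{\rho\ge d_0\}$. An integral curve with $d\ge d_0$ crosses every level of $f$. Following any integral curve to its nearest point to $o$, or until it meets $\{\rho\le d_0\}$, we see that
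\begin{align}\label{rho-d}
\max\{d,|f|\}\le\rho\le3\max\{d,d_0\}+2|f|.
\end{align}
We first show that the curvature concentrates in the region $d\le C\sqrt\rho$.

\begin{lem}\label{tail}
For each $p>0$ there are $C,c>0$ with the following property. Let $d=d(y)\ge d_0$, $r=\rho(y)$ and $\Theta=\sup\{\rho^p|\Rm|:d/2\le\rho\le50r\}$. Then
$$|\Rm|(y)+\sqrt r\,|\nabla\Rm|(y)\le C(\Theta+e^{-d/2})\,r^{-p}e^{-cd/\sqrt r}.$$
\end{lem}

\begin{proof}
If $d/\sqrt r$ is bounded by a fixed constant, this follows from \eqref{shi}. If $f(y)\ge d$, it follows from \eqref{top}, since then $r\le5f(y)$. So we assume that $d/\sqrt r$ is large and $f(y)<d$.

Let $\Gamma$ be the integral curve through $y$. Put $h=\dist(\cdot,\Gamma)$, $\sigma=4d-f$ and $\sigma_0=\sigma(y)$. Then $\sigma_0>3d$ and $r/3\le\sigma_0\le5r$. By \eqref{rho-d}, on the set
$$U=\{h\le d/2,\ 2d\le\sigma\le2\sigma_0\}$$
we have $\rho\ge d/2$ and $\sigma/9\le\rho\le5\sigma\le50r$. In particular $U$ is compact, and $5|\Rm|\le1/\sigma$ on $U$.

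Let $x\in U\setminus\Gamma$, and let $\beta$ be a shortest geodesic from $\Gamma$ to $x$. Its initial point has $\rho\ge\sigma(x)/18$. So $|\Ric|\le1/\sigma(x)$ on its initial segment of length $l=\min\{h(x),\sqrt{\sigma(x)}\}$. As in \cite[Lemma 8.3]{P}, the second variation formula gives
$$\Delta h(x)\le\frac{n-1}l+\frac l\sigma-\int_\beta\Ric(\beta',\beta')$$
in the barrier sense. Since $\beta'(0)\perp\nabla f$, the last integral equals $\langle\nabla f,\beta'\rangle(x)$. It follows that $\Delta_fh^2\le C(1+h/\sqrt\sigma)$, and this also holds on $\Gamma$. Therefore $H=\sqrt{h^2+\sigma}$ satisfies $|\nabla H|\le2$ and $\Delta_fH\le C/\sqrt\sigma$.

Put
$$\xi=\frac{d/2-H}{\sqrt\sigma},\qquad w=\sigma^{-p}e^{-\xi}.$$
We have $\Delta_f\sigma=-1$, $|\nabla\sigma|\le1$ and $\xi\le\sqrt\sigma$. Hence, where $\xi\ge0$,
$$\Delta_f\log w\le\frac C\sigma-\frac\xi{2\sigma},\qquad|\nabla\log w|^2\le\frac C\sigma.$$
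Thus $w$ is a strict supersolution on $U'=U\cap\{\xi\ge\xi_0\}$ for some $\xi_0=\xi_0(n,p)>0$. So is $e^{\sigma/2}$. We claim that
\begin{align}\label{tube}
|\Rm|\le C(\Theta+e^{-d})\big(w+\sigma_0^{-p}e^{(\sigma-2\sigma_0)/2}\big)\quad{\rm on}~U'.
\end{align}
On the boundary parts $\{\xi=\xi_0\}$ and $\{\sigma=2\sigma_0\}$, this follows from the definition of $\Theta$. On $\{\sigma=2d\}$, it follows from $|\Rm|\le Ce^{-2d}$ and $w\ge(2d)^{-p}e^{-\sqrt d}$. Lemma \ref{max} now gives \eqref{tube}.

On $P(y,\sqrt r/5)$ we have $|\sigma-\sigma_0|\le\sigma_0/3$ and $H\le2\sqrt\sigma$, and so $\xi\ge d/(4\sqrt{\sigma_0})\ge\xi_0$. The lemma follows from \eqref{tube} and \eqref{shi}.
\end{proof}

By Lemma \ref{tail} with $p=1$, there is a nonincreasing function $\eta$, tending to zero at infinity, such that on $\{d\ge d_0\}$,
\begin{align}\label{parabolic}
|\Rm|\le\frac{\eta(d)}{\rho+d^2},\qquad|\nabla\Rm|\le\frac{\eta(d)}{(\rho+d^2)^{3/2}}.
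\end{align}
Put $f_-=\max\{-f,0\}$. By \eqref{top} and \eqref{parabolic}, after enlarging $\eta$, the integral along the curve through $y$ satisfies
\begin{align}\label{distortion}
\int_{f(y)}^\infty\frac{|\Ric|}{|\nabla f|^2}\,df\le\eta(d)\Big(1+\log\Big(1+\frac{f_-(y)}{d^2}\Big)\Big).
\end{align}
We increase $d_0$ so that $\eta(d_0)\le1/10$.

Next we construct a flat model for the region where $d$ is large. Let $s_1=2d_0$. The flow of $V$ identifies $\{f\ge s_1\}$ with $\Sigma_{s_1}\times[s_1,\infty)$. By \eqref{level-flow}, \eqref{top} and the Gauss equation, $g_s$ converges smoothly as $s\to\infty$ to a complete flat metric on $\Sigma_{s_1}$.

This flat manifold has a noncompact component. Indeed, each component meets the bounded set $\Sigma_{s_1}\cap\{d\le d_0\}$, for otherwise the integral curves through it would fill a proper open and closed subset of $M$. So there are finitely many components. If $\Sigma_{s_1}$ were compact or empty, then $d$ would be bounded, and $|f|$ would be proper by \eqref{rho-d}. Since $\Delta_ff=1$, the function $f$ has no maximum. It would then be unbounded in both directions, and $M$ would have at least two ends.

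Let $N$ be a noncompact component, with the flat metric. By \cite[Theorem 3.3.3]{Wolf},
$$N=(\R^k\times\R^{n-1-k})/G,\qquad k\ge1,$$
where $G$ acts orthogonally on the first factor and cocompactly on the second. The norm on $\R^k$ descends to a proper function $\nu$ on $N$. Choose $a>1$ such that $d>d_0$ on $\{\nu\ge a-1\}$, and let $E$ be a component of $\{\nu\ge a\}$. Then $\partial E$ is compact and connected. The integral curves through $E$ fill a closed domain $\Omega\cong E\times\R$, with projection $\pi:\Omega\to E$.

By \eqref{level-flow} and \eqref{distortion}, the restriction of $\pi$ to a level set changes lengths by a factor of at most
\begin{align}\label{factor}
e^{\eta(d)}(1+f_-/d^2)^{\eta(d)}\le2(1+f_-/d^2)^{1/10}.
\end{align}
Define $D=\nu\circ\pi-a$ on $\Omega$, and $D=0$ elsewhere. This function is locally Lipschitz and constant along integral curves, and $|\nabla D|$ is bounded by \eqref{factor}. We claim that
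\begin{align}\label{D-d}
D\le Cd.
\end{align}
It suffices to consider $y\in\Omega$ with $\rho(y)=d(y)$. On a minimal geodesic from $y$ to $o$ we have $f_-\le d(y)$. Integrating \eqref{factor} along it gives the weaker bound $D\le C_1d^{11/10}$ on $\Omega$. Consequently, at any point $x$ of this geodesic with $D(x)>C_1d(y)$, we have $d(x)^2\ge d(y)\ge f_-(x)$, and so $|\nabla D|\le3$. This proves \eqref{D-d}.

Fix an integral curve $\gamma$ in $\partial\Omega$, parametrized by $f(\gamma(t))=-t$. Then $\rho(\gamma(t))/t\to1$ as $t\to\infty$. Let $y\in\Omega\cap\Sigma_{-t}$ with $t\ge1$. We join $\pi(y)$ radially to $\partial E$, continue inside $\partial E$ to $\pi(\gamma)$, and lift this path to $\Sigma_{-t}$. By \eqref{factor} and \eqref{D-d},
\begin{align}\label{to-axis}
\dist(y,\gamma(t))\le C\big(t^{1/10}+t^{1/10}D(y)^{4/5}+D(y)\big).
\end{align}

Given $r_i\to\infty$, we use \eqref{rescale} with $p_i=\gamma(r_i)$. \emph{For the rest of this subsection we shift the time by one}, so that $F_i(0,1)=p_i$. By Lemma \ref{limit}, $g_i$ converges to the Euclidean metric on $\R^n\times(0,\infty)$, and $\rho\circ F_i/r_i\to t$. The functions $D_i=D\circ F_i/\sqrt{r_i}$ do not depend on $t$.

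\begin{lem}\label{axis}
A subsequence of $D_i$ converges locally uniformly to a function $D_\infty$, and there is a linear subspace $Z\subset\R^n$ of codimension $k$ with the following properties.

(1) If $x_i\to x\in Z$ and $y_i=F_i(x_i,1)$, then $\dist\big(y_i,\gamma(-f(y_i))\big)=o(\sqrt{r_i})$.

(2) If $k\ge2$, then $D_\infty=\dist(\cdot,Z)$.
\end{lem}

\begin{proof}
We have $D_i(0)=0$. By \eqref{factor} and \eqref{D-d}, for each $\lambda>0$ the functions $\max\{D_i,\lambda\}$ are locally uniformly Lipschitz. So a subsequence converges.

On a small ball in $\{D_\infty>0\}$ we have $d\circ F_i\ge c\sqrt{r_i}$, and hence the left side of \eqref{factor} tends to $1$. Lift the maps $(\pi,f)\circ F_i(\cdot,1)$ on this ball to $\R^k\times\R^{n-k}$, scale them by $r_i^{-1/2}$, and translate in the second factor. The resulting local diffeomorphisms have length distortion tending to $1$, so they subconverge to a local isometry. Thus $D_\infty$ is locally the distance to an affine subspace of codimension $k$.

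In particular, $D_\infty^2$ is locally a quadratic polynomial on $\{D_\infty>0\}$. On each component $O$ of this set, we therefore have $D_\infty=\dist(\cdot,Z)$ for a single affine subspace $Z$. By continuity $\partial O\subset Z$, so $O$ is a component of $\R^n\setminus Z$. Hence there are at most two such components $O$, and at most one if $k\ge2$.

By \eqref{to-axis}, for each small $\lambda>0$ the function $D_\infty$ takes the value $\lambda$ within distance $C\lambda^{4/5}$ of the origin. So we can choose $O$ with $0\in\partial O=Z$. This gives (2). For (1), we apply \eqref{to-axis} to the images of points of $O$ arbitrarily close to $x$, which lie in $\Omega$ for large $i$.
\end{proof}

From now on, we fix
$$p=\frac k2+\frac14.$$

\begin{lem}\label{slow}
The function $\rho^p|\Rm|$ is unbounded. In particular, $k\ge2$.
\end{lem}

\begin{proof}
Let $m(t)>0$ be the infimum of $R$ on the union of the balls $B(\gamma(s),\sqrt t)$, $t/2\le s\le2t$. Fix $\Lambda\ge6$ and any sequence $r_i\to\infty$, and pass to a subsequence as in Lemma \ref{axis}. The functions $u_i=R\circ F_i/m(r_i)$ are positive and satisfy $\partial_tu_i\ge\Delta_{g_i}u_i$. By Lemma \ref{axis}(1), on any compact subset of $\{\dist(\cdot,Z)<1\}$ we have $u_i(\cdot,1)\ge1$ for large $i$.

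We compare $u_i$ with solutions of the Dirichlet heat equation of $g_i$ on large balls. It follows that $\liminf u_i$ is bounded below, locally uniformly for $t>1$, by the Euclidean heat flow of the characteristic function of $\{\dist(\cdot,Z)<1\}$. On $B_{2\sqrt\Lambda}\times[\Lambda/3,3\Lambda]$ this heat flow is at least $c(n)\Lambda^{-k/2}$. The image of that set under $F_i$ contains the balls defining $m(\Lambda r_i)$. Hence
$$\liminf_{t\to\infty}\frac{m(\Lambda t)}{m(t)}\ge c(n)\Lambda^{-k/2}.$$
Taking $c(n)\Lambda^{1/4}>2$ and iterating, we see that $t^pm(t)$ is unbounded. So is $\rho^p|\Rm|$. Since $\rho|\Rm|\to0$, we must have $p>1$.
\end{proof}

Since $k\ge2$, the set $N\setminus E$ is bounded. By Lemma \ref{axis}, for large $t$ every point of $\Sigma_{-t}$ at distance $\sqrt t$ from $\gamma(t)$ has $D>0$. By \eqref{to-axis}, the set $\partial\Omega\cap\Sigma_{-t}$ lies within distance $o(\sqrt t)$ of $\gamma(t)$. Thus, for large $t_0$, the closed set
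$$\Omega\ \cup\ \big(N\times[s_1,\infty)\big)\ \cup\ \bigcup_{t\ge t_0}\{y\in\Sigma_{-t}:\dist(y,\gamma(t))\le\sqrt t\}$$
has compact boundary. As $M$ has one end, its complement is bounded. Combining this with \eqref{D-d} and \eqref{to-axis}, we get for each $\lambda>0$ and large $t$,
\begin{align}\label{near}
y\in\Sigma_{-t},\quad d(y)\le\lambda\sqrt t\quad\Longrightarrow\quad\dist(y,\gamma(t))\le C(\lambda)\sqrt t.
\end{align}

The case $k=2$ requires one more lemma. For a loop $b$, let $\hol(b)$ be the operator norm of the difference between the identity and the parallel transport around $b$. We recall that along a free homotopy $b_s(u)$, this number changes by at most
\begin{align}\label{holonomy}
C\iint|\Rm(\partial_sb,\partial_ub)|\,du\,ds.
\end{align}
For a loop $b$ in $E$, we denote its lift to $\Omega\cap\Sigma_s$ by $b_s$.

\begin{lem}\label{trivial}
If $b_{-d_0}$ is contractible in $\{f\le-d_0\}$, then $b$ has trivial holonomy in the flat manifold $N$.
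\end{lem}

\begin{proof}
Let $b^\lambda$ be obtained from $b$ by dilating the factor $\R^k$ by $\lambda\ge2$. It is homotopic to $b$ in $E$, and its length is at most $C\lambda$. By \eqref{D-d}, we have $d\ge c\lambda$ along it. By \eqref{holonomy}, \eqref{radial}, \eqref{parabolic} and \eqref{factor}, the total variation of $s\mapsto\hol(b^\lambda_s)$ is at most
$$C\eta(c\lambda)\int_\R\frac{\lambda(1+|s|/\lambda^2)^{1/10}}{(|s|+\lambda^2)^{3/2}}\,ds\le C\eta(c\lambda),$$
where $C$ does not depend on $\lambda$.

As $s\to+\infty$, we have $\hol(b^\lambda_s)\to\hol_N(b^\lambda)=\hol_N(b)$. On the other hand, the flow of $V$ identifies $\{f\le-d_0\}$ with a product, so $b^\lambda_{-d_0}$ bounds a smooth map of a disc into $\Sigma_{-d_0}$. Since $|\Ric|=o(1/|f|)$, its image in $\Sigma_s$ has area $O(|s|^{1/2})$ as $s\to-\infty$, by \eqref{level-flow}. The curvature on it is $o(1/|s|)$, so $\hol(b^\lambda_s)\to0$. Therefore $\hol_N(b)\le C\eta(c\lambda)$, and we let $\lambda\to\infty$.
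\end{proof}

We are ready to reach the contradiction. We select scales by the classical device of P\'olya peaks. Let $\chi(u)=\min\{u^p,1\}$, and let $y_i$ be a maximum point of $|\Rm|\chi(\rho/i)$. Put
$$r_i=\rho(y_i),\qquad K_i=|\Rm|(y_i),\qquad\epsilon_i=r_iK_i.$$
Then $K_ir_i^p\ge\sup_{\{\rho\le i\}}\rho^p|\Rm|\to\infty$ by Lemma \ref{slow}. Hence $r_i\to\infty$ and $\epsilon_i\to0$. Since $\chi(uv)\ge\chi(u)\chi(v)$, we have $|\Rm|\le K_i/\chi(\rho/r_i)$ on $M\setminus\{o\}$. Lemma \ref{tail} and \eqref{shi} now yield
\begin{align}\label{peak}
|\Rm|+\sqrt\rho\,|\nabla\Rm|\le CK_i\Big(\frac{r_i}\rho\Big)^pe^{-cd/\sqrt\rho}\quad{\rm on}~\{d_0\le\rho\le10r_i\}.
\end{align}

Apply Lemma \ref{axis} to these $r_i$, and choose coordinates $x=(x',x'')\in\R^k\times\R^{n-k}$ with $Z=\{x'=0\}$. By \eqref{peak} and \eqref{shi}, a subsequence of $\epsilon_i^{-1}\Rm_{g_i}$ converges smoothly on $\R^n\times(0,2)$ to a tensor $T$. Since $\epsilon_i\to0$, this tensor solves the Euclidean heat equation. It also satisfies the second Bianchi identity and, by \eqref{D-d},
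\begin{align}\label{T-bound}
|T|+\sqrt t\,|\nabla T|\le Ct^{-p}e^{-c|x'|/\sqrt t}.
\end{align}

We check that $T(\cdot,1)\not\equiv0$. By \eqref{peak}, $d(y_i)\le C\sqrt{r_i}$, and so $|f(y_i)|\ge r_i/3$ by \eqref{rho-d}. Since $K_i\ge r_i^{-p}$, the estimate \eqref{top} excludes $f(y_i)>0$. Thus by \eqref{near}, $y_i=F_i(x_i,t_i)$ with $x_i$ bounded and $t_i\to1$. At a limit of these points, $|T|=1$.

On the other hand, we will show that $T(\cdot,1)\equiv0$. Fix two indices $\alpha,\beta$ and put $\omega_{jl}=T_{jl\alpha\beta}$. This is a closed $2$-form at each time. Fix $x_0\in\R^n$ and $\tau\in(0,1]$, and let $\Phi(x,t)$ be the backward heat kernel centered at $(x_0,\tau)$. Suppose that there is an index $q\le k$ different from $j$ and $l$. We multiply the identity $\partial_q\omega_{jl}+\partial_j\omega_{lq}+\partial_l\omega_{qj}=0$ by $x_q\Phi$ and integrate by parts at a time $t<\tau/2$. This gives
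$$\omega_{jl}(x_0,\tau)=\int\omega_{jl}\Phi\,dx=-\int x_q\big(\omega_{jl}\partial_q\Phi+\omega_{lq}\partial_j\Phi+\omega_{qj}\partial_l\Phi\big)\,dx.$$
By \eqref{T-bound}, the right side is bounded by
\begin{align}\label{moment}
Ct^{-p}\int_{\R^k}|x'|e^{-c|x'|/\sqrt t}\,dx'\le Ct^{1/4}.
\end{align}
Letting $t\to0$, we get $\omega_{jl}(x_0,\tau)=0$. If $k\ge3$, such an index $q$ always exists, and we have the contradiction.

Let $k=2$. Then $\omega=\omega_{12}\,dx_1\wedge dx_2$ for $t\le1$, and $\omega_{12}$ does not depend on $x''$ because $d\omega=0$. So it solves the heat equation on $\R^2$, and $J=\int_{\R^2}\omega_{12}\,dx'$ is independent of $t$. If $J=0$, we may subtract from the two-dimensional heat kernel its value at $x'=0$ in the representation formula. Then \eqref{moment} again gives $\omega_{12}=0$. It remains to prove that $J=0$.

Fix $L\ge1$, and let $b_i$ be the image under $F_i(\cdot,1)$ of the circle $\{|x'|=L,\ x''=0\}$. Since $g_i(1)$ converges to the Euclidean metric, its parallel transport around this circle is
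$${\rm Id}\pm\epsilon_i\Big(\int_{|x'|\le L}T_{12\,\cdot\,\cdot}\,dx'+o(1)\Big).$$
Hence
\begin{align}\label{hol-lower}
\Big|\int_{|x'|\le L}\omega_{12}(x',1)\,dx'\Big|\le\liminf_{i\to\infty}\epsilon_i^{-1}\hol(b_i).
\end{align}

For large $i$, the loop $b_i$ lies in $\Omega$ and is contractible in $\{f\le-d_0\}$, and $d\ge cL\sqrt{r_i}$ along it. We move it by the flow of $V$ towards $f=+\infty$, where $g$ converges to the product metric on $N\times\R$. By Lemma \ref{trivial}, applied to $\pi\circ b_i$, its holonomy tends to the identity.

We estimate the change of holonomy along this homotopy by \eqref{holonomy} and \eqref{radial}. Only the component of the velocity of the loop orthogonal to $V$ contributes, and by \eqref{factor} its length is at most $CL\sqrt{r_i}$. Where $|f|\le2r_i$, we have $\rho\le10r_i$ by \eqref{rho-d}, so \eqref{peak} gives $|\nabla\Rm|\le CK_ir_i^{-1/2}e^{-cL}$. Where $f\ge2r_i$, we use \eqref{top}. Therefore
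$$\hol(b_i)\le CL\sqrt{r_i}\big(K_i\sqrt{r_i}\,e^{-cL}+e^{-2r_i}\big)=\epsilon_i\big(CLe^{-cL}+o(1)\big),$$
with $C,c$ independent of $L$. Inserting this into \eqref{hol-lower} and letting $L\to\infty$, we obtain $J=0$.

Thus $T(\cdot,1)\equiv0$ in all cases. This contradiction proves Theorem \ref{gap}. \qed

\subsection{Proofs of Corollary \ref{ricci-flat} and Theorem \ref{dichotomy}}

\begin{proof}[Proof of Corollary \ref{ricci-flat}]
Suppose that the soliton is not Ricci flat. By Theorem \ref{gap} and Lemma \ref{potential}, $f$ is proper and bounded below, and $|\Ric|\le Ce^{-f}$. By \eqref{level-flow}, the areas of $\Sigma_s$ stay bounded as $s\to\infty$. The coarea formula gives ${\rm Vol}\,B(o,r)\le{\rm Vol}\{f\le r\}\le Cr$ for large $r$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Choose $A$ with $\rho|\Rm|\le A$. We first assume that $f$ is bounded below. If $\liminf_{\rho\to\infty}\rho R>0$, then \eqref{linear} holds. Otherwise, there are points $p_i\to\infty$ such that $r_i=f(p_i)$ satisfies $r_iR(p_i)\to0$.

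Let $\delta$ be as in Lemma \ref{limit}. We claim that for any sequence $q_i$ with $f(q_i)/r_i\to1$,
\begin{align}\label{spread}
r_iR(q_i)\to0\quad\Longrightarrow\quad\sup_{B(q_i,\delta\sqrt{r_i})}r_i|\Rm|\to0.
\end{align}
Since $|\nabla f|\to1$ and $f/\rho\to1$, Lemma \ref{limit} applies at $q_i$ with $I=(-\infty,1)$ and $a(t)=1-t$. Every limit flow is independent of $t$ for $t\le0$, and its curvature is at most $A/(1-t)$. Letting $t\to-\infty$, we see that it is flat. This proves \eqref{spread}.

Now let $q_i$ be a maximum point of $|\Rm|$ on $\Sigma_{r_i}$. By Lemma \ref{diameter}, a minimal geodesic from $p_i$ to $q_i$ can be divided into a fixed number of segments of length at most $\delta\sqrt{r_i}/2$, and $f/r_i\to1$ along it. Applying \eqref{spread} successively at the division points, we get
$$\max_{\Sigma_{r_i}}f|\Rm|\to0.$$
Theorem \ref{one-sequence} with $\Omega_i=\{f\le r_i\}$ gives $|\Rm|\le Ce^{-f}$, and \eqref{exponential} follows from Lemma \ref{potential}.

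We turn to the converse. The exponential case is contained in Theorem \ref{gap}. So suppose that $|\Rm|\asymp\rho^{-1}$ and that $f$ is unbounded below. Choose $x_0$ with $f(x_0)$ so negative that $|\nabla f|\ge1/2$ on $\{f\le f(x_0)\}$. Then $f(\phi_r(x_0))/r\to-1$ and $\rho(\phi_r(x_0))/r\to1$ as $r\to\infty$.

Let $\mathcal S$ be the set of sequences $(p_i,r_i)$ with $r_i\to\infty$ and $\dist(p_i,\phi_{r_i}(x_0))=o(r_i)$. Put
$$\mu=\inf_{\mathcal S}\ \liminf_{i\to\infty}r_iR(p_i)\in[0,\infty).$$
By a diagonal argument, $r_iR(p_i)\to\mu$ for some sequence in $\mathcal S$. For $t$ in a compact subset of $(-1,\infty)$, the map $\phi_{r_it}$ changes the length of a minimal geodesic from $p_i$ to $\phi_{r_i}(x_0)$ by a bounded factor, since $|\Ric|\le C/|f|$. Hence Lemma \ref{limit} applies with $I=(-1,\infty)$ and $a(t)=1+t$. Moreover, for each fixed $(x,t)$, the sequence $(F_i(x,t),(1+t)r_i)$ belongs to $\mathcal S$.

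The limit flow therefore satisfies $(1+t)R\ge\mu$, with equality at $(0,0)$. At that point,
$$-\mu=\partial_tR=\Delta R+2|\Ric|^2\ge0.$$
Thus $\mu=0$, and by Lemma \ref{limit} the limit flow is independent of $t\in(-1,0]$. But $|\Rm|\asymp\rho^{-1}$ implies that its curvature is at least $c/(1+t)$, which tends to infinity as $t\to-1$. This contradiction completes the proof.
\end{proof}

\end{document}
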